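\documentclass[prl,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sK}{\slashed{K}}
\newcommand{\se}{\slashed{\epsilon}}
\newcommand{\wb}{\bar w}

\begin{document}

\title{Isolating the Tri-Higgs Coupling via a Collimated Higgs Pair in the $t\bar t hh$ Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $pp\to t\bar thh$ rate grows with the tri-Higgs coupling $\lambda$, but slowly. Its response $r=\partial\ln\sigma/\partial\ln\lambda$ is only $0.2$--$0.3$, because most Higgs pairs are radiated directly from the top quarks. In this letter we show that $r\to2$ if the pair has a low mass and a large transverse momentum $p_T$, and is isolated from the top quarks. We derive the competing Yukawa amplitudes in closed form at leading power, for both $q\bar q$ and $gg$ collisions. For $m_{hh}<350$ GeV they give $r\geq 2/(1+0.8\,{\rm TeV}/p_T)$ in the $q\bar q$ channel and in the logarithmically enhanced part of the $gg$ channel. The ratio to $t\bar th$ production becomes independent of the top Yukawa coupling and of the parton densities, and its $m_{hh}$ spectrum separates $\lambda$ from a $t\bar thh$ contact interaction. The results are analytic and at tree level. Backgrounds are not simulated, and no improved discovery significance is claimed.
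\end{abstract}

\maketitle

\section{Introduction}

The tri-Higgs coupling $\lambda$ is the first parameter of the Higgs potential that is not fixed by the Higgs mass and the Fermi constant. Many models with a first-order electroweak phase transition shift it sizably from its standard model (SM) value~\cite{Noble}. Its most precise direct probe is expected to be $gg\to hh$~\cite{MOS}, whose rate decreases with $\kappa_\lambda=\lambda/\lambda_{\rm SM}$ near $\kappa_\lambda=1$.

Liu and Zhang~\cite{LZ} and Englert {\it et al.}~\cite{EKST} proposed $pp\to t\bar thh$ as a complement, since its rate increases with $\kappa_\lambda$~\cite{Frederix}. The strength of this dependence is measured by the response
\be
r\equiv\frac{\partial\ln\sigma}{\partial\ln\kappa_\lambda},
\ee
estimated in~\cite{LZ} as $r\sim0.3$, against $-0.8$ for $gg\to hh$.

The channel has since been studied in more detail. Li, Li and Liu~\cite{LLL} combined five final states and found about $0.9\sigma$ for the SM signal at the High Luminosity LHC (HL-LHC), which they projected to $14.3\sigma$ at 100 TeV. Banerjee, Krauss and Spannowsky~\cite{BKS} found $-2.56<\kappa_\lambda<1.64$ at 68\% C.L. in the $t\bar tb\bar bb\bar b$ mode, with 30 ab$^{-1}$ at 100 TeV. An effective-theory analysis is given in~\cite{Matheus}, and ATLAS has bounded the rate by 20 times its SM value~\cite{ATLAS}.

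The limitations of the channel can be read from its leading-order rate at 100 TeV~\cite{LLL},
\begin{align}
\sigma/\sigma_{\rm SM}={}&0.84+0.07\kappa_\lambda+0.09\kappa_\lambda^2\nonumber\\
&+0.15c_t+0.41\kappa_\lambda c_t+1.73c_t^2 ,\label{incl}
\end{align}
where $c_t$ is the $t\bar thh$ contact coupling defined below. The response is $r=0.25$ ($0.22$ at 14 TeV). A 10\% error on the rate is therefore a 40\% error on $\lambda$. A 1\% shift of the top Yukawa coupling mimics a 15\% shift of $\lambda$, or 7\% after normalizing to $t\bar th$. Also, one rate cannot separate $\kappa_\lambda$ from $c_t$, a problem left open in~\cite{LZ}.

In this letter we address these three limitations with the events
\begin{itemize}
\item $pp\to t\bar t\,(hh)$, with the Higgs pair collimated and isolated from both top quarks.
\end{itemize}
We show that $r=2-O(p_T^{-2})$ at fixed angles, and compute the amplitudes that control the approach to this limit.

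Several ingredients are known. Recoiling a low-mass Higgs pair against a jet was proposed in~\cite{DES} and studied at 100 TeV in~\cite{hhj}. Li, Li and Liu noted that a larger $\kappa_\lambda$ lowers $m_{hh}$ in $t\bar thh$ events, and used such features in a multivariate analysis~\cite{LLL}. Closest to our work, Chen, Han and Tweedie~\cite{CHT} derived the $h\to hh$ splitting rate, observed that non-collinear Higgs pairs are power suppressed, and suggested looking for the splitting in $qV_L\to q'h$. In $t\bar thh$ the splitting has to compete with double emission through the top Yukawa coupling, which is inclusively nine times larger. To our knowledge, the closed forms and bounds for this competing process given below are new.

\section{Analysis Strategy}

We use the parametrization of~\cite{LLL},
\be
{\cal L}\supset-y\,\bar tth-\kappa_\lambda\frac{m_h^2}{2v}h^3-c_t\frac{m}{2v^2}\,\bar tthh ,
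\ee
with $m\equiv m_t$ and $y=\kappa_tm/v$. Numerical values use $m=173$ GeV, $m_h=125$ GeV and $v=246.2$ GeV. Let $K=k_1+k_2$ be the momentum of the Higgs pair, $\tau=m_{hh}^2/m_h^2$ and $\beta=\sqrt{1-4/\tau}$. The tri-Higgs and contact diagrams both attach $K$ to the top line at a single scalar vertex. The tree amplitude is therefore
\be
{\cal M}=FA+Y,\qquad F=\frac1v\left(\frac{3\kappa_\lambda}{\tau-1}+\frac{c_t}{\kappa_t}\right).\label{split}
\ee
Here $A\propto y$ is the $t\bar th$ amplitude for a scalar of momentum $K$, and $Y\propto y^2$ is the sum of diagrams with two Yukawa vertices.

{\bf [Selection]} We require
\be
m_{hh}<M,\qquad p_T>p_T^{\rm min},\qquad \iota_t+\iota_{\bar t}\le2 .\label{cuts}
\ee
Here $p_T$ refers to the pair, and the isolation variable of each top quark is
\be
\iota=\frac{\cosh\Delta\eta}{\cosh\Delta\eta-\cos\Delta\phi},
\ee
where $\Delta\eta$ and $\Delta\phi$ are its rapidity and azimuthal distances from the pair. A top quark in the opposite azimuthal hemisphere has $\iota\le1$, and one along the beam has $\iota\to1$.

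{\bf [Response]} Let $\|\cdot\|^2$ denote a squared amplitude summed over spins and colors and integrated over any selection, with parton densities included. Define
\be
\rho=\frac{\|Y\|}{\|FA\|},\qquad\cos\alpha=\frac{{\rm Re}\,(FA,Y)}{\|FA\|\,\|Y\|}.
\ee
Then $\sigma=\|FA\|^2(1+2\rho\cos\alpha+\rho^2)$, and for $c_t=0$
\be
r=\frac{2(1+\rho\cos\alpha)}{1+2\rho\cos\alpha+\rho^2}.\label{rr}
\ee
The derivative with respect to $\cos\alpha$ has the sign of $\rho^2-1$. Hence, for $\rho<1$,
\be
\frac{2}{1+\rho}\le r\le\frac2{1-\rho},\label{rbound}
\ee
whatever the interference is. It is enough to compute $\rho$.

{\bf [Collimated limit]} We take all momenta outgoing, and label the top quark by 1, the initial partons by 2 and 3, and the antitop by 4. Define $x_i=2K\cdot p_i$ and $s_{ij}=2p_i\cdot p_j$. In the fixed-angle limit all of these grow like $E^2$ with fixed nonzero ratios, while $m_{hh}<M$ stays bounded.

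At leading power $K^2=0$ and $k_j=z_jK$, with $z_1+z_2=1$. Neither Higgs boson is soft, since $z_j\ge(1-\beta)/2$. The top propagators next to the final legs have denominators $z_jx_{1,4}$ or $x_{1,4}$. Those between two gluon vertices carry $P_z=p_1+p_2+zK$ with $0\le z\le1$, or the same with $2\leftrightarrow3$, and
\be
P_z^2=(1-z)s_{12}+zs_{34}.\label{Pz}
\ee
Both $s_{12}$ and $s_{34}$ are negative, so they cannot cancel. Every propagator in $A$ and $Y$ is thus of order $E^2$, and both amplitudes have regular massless limits.

{\bf [Dressing of the gluon vertex]} Collinear Higgs bosons act on the top quark as a plane-wave mass,
\be
\mu=m+\delta,\qquad\delta=y\,(e^{iz_1\xi}+e^{iz_2\xi}),
\ee
where $\xi=K\cdot X$ and $X$ is the position. We can therefore use the method of Volkov and Ritus~\cite{Volkov}. For any momentum $p$, with $x_p=2K\cdot p$, let
\begin{align}
E_p&=(1+\delta\sK/x_p)\,e^{-iS_p},\nonumber\\
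S_p&=p\cdot X+x_p^{-1}\int(\mu^2-m^2)\,d\xi .
\end{align}
Using $\sK^2=0$ and $\{\sK,\slashed p\}=x_p$, one finds
\be
(i\slashed\partial-\mu)E_p=(1-\delta\sK/x_p)\,e^{-iS_p}(\slashed p-m).
\ee
The matrices $1\pm\delta\sK/x_p$ are inverse to each other. The exact propagator is then the free one placed between $E_p$ and $\bar E_p=(1+\delta\sK/x_p)e^{iS_p}$, so all Higgs emission moves to the gluon vertices.

We choose $K\cdot\epsilon=0$ for every polarization vector or gluon current, as gauge invariance allows. A vertex that takes the fermion momentum from $p$ to $p'$ then becomes
\be
\se\to(1+\Delta\,\delta\sK)\,\se\,\exp\Big[i\Delta\!\int(\mu^2-m^2)d\xi\Big],
\ee
with $\Delta=1/x_{p'}-1/x_p$. Expanding in $y$ gives the vertices for emitting one Higgs boson of momentum $zK$, and for emitting both:
\begin{align}
V_1&=y\Delta\,(\sK+2m/z)\,\se ,\nonumber\\
V_2&=y^2\Big[2\Delta+\frac{2m\Delta^2}{z_1z_2}(\sK+2m)\Big]\se .\label{V}
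\end{align}

{\bf [Helicity variables]} For massless partons let $w_i=(p_i^1+ip_i^2)/x_i$, where the components are transverse to $K$ and to an auxiliary null vector. With $w_{ij}=w_i-w_j$ we have $s_{ij}=x_ix_j|w_{ij}|^2$. Momentum conservation reads
\be
\sum_ix_i=\sum_ix_iw_i=0,\qquad\sum_ix_i|w_i|^2=-1 .\label{cons}
\ee
Since $x_1=2p_Tp_{T1}(\cosh\Delta\eta-\cos\Delta\phi)$, and $s_{12}/x_2$ and $s_{13}/x_3$ equal $(p_{T1}/p_T)e^{\mp\Delta\eta}$, we obtain
\be
|w_{12}|^2+|w_{13}|^2=\iota_t/p_T^2,\label{iota}
\ee
and likewise for the antitop. Also $|w_{23}|=1/p_T$.

The spinor products are $\langle ij\rangle=\sqrt{x_i}\sqrt{x_j}\,w_{ij}$, $[ij]=\sqrt{x_i}\sqrt{x_j}\,\wb_{ji}$ and $\langle iK\rangle=[Ki]=\sqrt{x_i}$. A vector $V$ is represented by a polynomial $V(u,\bar u')$ through $\langle i|\slashed V|j]=\sqrt{x_i}\sqrt{x_j}\,V(w_i,\wb_j)$:
\begin{align}
p_k&\mapsto x_k(u-w_k)(\bar u'-\wb_k),&K&\mapsto1,\nonumber\\
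\epsilon_k^+&\mapsto\sqrt2\,(\bar u'-\wb_k),&\epsilon_k^-&\mapsto\sqrt2\,(u-w_k).
\end{align}
Then $2V\cdot p_k=x_kV(w_k,\wb_k)$ and $\epsilon^+\!\cdot\epsilon^-=-1$. If $K\cdot V=0$, the polynomial has the form $Bu+C\bar u'+{\rm const}$, and
\be
\langle1|\sK\slashed V|4\rangle=-RC,\qquad\big|[1|\sK\slashed V|4]\big|=R|B|,\label{KV}
\ee
where $R=\sqrt{x_1x_4}$.

\section{Analytic Results}

{\bf [Quark annihilation]} The top line has a single gluon vertex, with $\Delta=1/x_1+1/x_4>0$. Keeping the top mass, Eq.~(\ref{V}) gives
\begin{gather}
{\cal M}=y\Delta\,\bar u_1(f\sK+g)\,\se\,v_4,\\
f=F+\frac{2my\Delta}{z_1z_2},\qquad g=2mf+2y .\nonumber
\end{gather}
The spin-summed light-quark tensor is a sum over two real vectors $\epsilon$. For each of them the Dirac trace is
\begin{align}
\sum|{\cal M}|^2=y^2\Delta^2\big[&2n\,x_1x_4f^2+Gg^2\nonumber\\
&+4nm(x_1+x_4)fg\big],\label{trace}
\end{align}
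where $n=-\epsilon^2\ge0$ and $G=\sum|\bar u_1\se v_4|^2\ge0$. This is a polynomial in $F$ with non-negative coefficients. In the collimated limit the $q\bar q$ interference is therefore constructive at every phase-space point, for $F,y>0$.

To find $\rho$ at leading power we set $m=0$. The light-quark current is proportional to $(u-w_2)(\bar u'-\wb_3)$, or to the same with $2\leftrightarrow3$. Subtracting a multiple of $p_2+p_3$ to impose $K\cdot\epsilon=0$ leaves
\be
\epsilon\propto x_2\wb_{23}(u-w_2)-x_3w_{23}(\bar u'-\wb_3).
\ee
With a common normalization, Eqs.~(\ref{V}) and (\ref{KV}) give
\begin{align}
\sum|A|^2&=y^2|w_{23}|^2(x_2^2+x_3^2),\label{Aqq}\\
\sum|Y|^2&=4y^4\big|x_2\wb_{23}w_{12}-x_3w_{23}\wb_{43}\big|^2+(1\leftrightarrow4).\nonumber
\end{align}
The Cauchy--Schwarz inequality and Eq.~(\ref{iota}) then yield, at every point,
\be
\rho^2\le\frac{4y^2(\iota_t+\iota_{\bar t})}{F^2p_T^2}\le\frac{8y^2}{F^2p_T^2},\label{rhoqq}
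\ee
where the last step uses the cut (\ref{cuts}).

{\bf [Gluon fusion]} We again set $m=0$. If ${\cal M}_{23}$ and ${\cal M}_{32}$ are the two color-ordered amplitudes, the color sum is proportional to
\be
|{\cal M}_{23}|^2+|{\cal M}_{32}|^2-\tfrac19|{\cal M}_{23}+{\cal M}_{32}|^2 .\label{color}
\ee
We compute ${\cal M}_{23}$, and ${\cal M}_{32}$ follows by relabeling. With $x=x_1+x_2$, the dressing factors of the two quark--gluon vertices and of the $s$-channel vertex are
\be
\Delta_2=\frac{x_2}{x_1x},\quad\Delta_3=-\frac{x_3}{xx_4},\quad\Delta=-\frac{x_2+x_3}{R^2}.
\ee
The three-gluon current, shifted so that $K\cdot J=0$, is
\begin{align}
J=\frac2{s_{23}}\Big[&\epsilon_2\!\cdot\!\epsilon_3\,\frac{x_3p_2-x_2p_3}{x_2+x_3}\nonumber\\
&+(p_3\!\cdot\!\epsilon_2)\epsilon_3-(p_2\!\cdot\!\epsilon_3)\epsilon_2\Big].
\end{align}
Between $\bar u_1$ and $v_4$, the dressed diagrams sum to
\begin{align}
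\frac Ay={}&\Delta_2\frac{\sK\se_2\slashed P_1\se_3}{s_{34}}+\Delta_3\frac{\se_2\slashed P_0\sK\se_3}{s_{12}}-\Delta\sK\slashed J,\label{Agg}\\
\frac Y{y^2}={}&2\Delta_2\frac{\se_2\slashed P_1\se_3}{s_{34}}+2\Delta_3\frac{\se_2\slashed P_0\se_3}{s_{12}}-2\Delta\slashed J\nonumber\\
&-x\Delta_2\Delta_3\,\se_2\sK\se_3\sum_{j=1,2}\frac1{P_{z_j}^2}.\label{Ygg}
\end{align}
The last term describes one emission at each vertex, and uses $\sK\slashed P_z\sK=x\sK$.

Define $D=R\,x_2x_3w_{12}w_{23}w_{34}$ and its conjugate $\bar D$, and let subscripts denote the helicities of gluons 2 and 3. Between $\langle1|$ and $|4\rangle$, Eq.~(\ref{Agg}) gives the familiar single-Higgs amplitudes
\begin{align}
A_{++}&=2y\,s_{14}\frac{w_{14}}{\wb_{14}D},&A_{+-}&=2y\,\frac{x_2^2\wb_{12}\wb_{24}}{\bar D},\nonumber\\
A_{--}&=0,&A_{-+}&=2y\,\frac{x_3^2\wb_{13}\wb_{34}}{\bar D}.\label{Ahel}
\end{align}

The amplitude $Y$ is taken between $\langle1|$ and $|4]$. Its building blocks are listed in Table~\ref{tab:blocks}. The last term of Eq.~(\ref{Ygg}) contributes only for $+-$, where $\langle1|\se_2\sK\se_3|4]=2R$.

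\begin{table}[t]
\caption{Building blocks of Eq.~(\ref{Ygg}), with $\Pi=x_1w_{13}\wb_{12}$ and $N=x_2x_3(x_2+x_3)$.}
\label{tab:blocks}
\begin{tabular}{ccc}
\hline\hline
&$\langle1|\se_2\slashed P_z\se_3|4]/2R$&$\langle1|\slashed J|4]/2R$\\ \hline
$++$&$x_1\wb_{12}\wb_{43}$&$x_1\wb_{41}/(x_2x_3w_{23})$\\
$--$&$x_4w_{12}w_{34}$&$x_4w_{14}/(x_2x_3\wb_{23})$\\
$-+$&$x\,w_{12}\wb_{43}$&$-(x_2^2w_{12}/w_{23}+x_3^2\wb_{43}/\wb_{23})/N$\\
$+-$&$\Pi+z$&$-(x_3^2w_{13}/w_{23}+x_2^2\wb_{42}/\wb_{23})/N$\\
\hline\hline
\end{tabular}
\end{table}

For $++$, the table gives
\begin{align}
\frac{D\,Y_{++}}{4y^2x_1}={}&\frac{x_3^2|w_{34}|^2-x_2^2|w_{12}|^2}{x}\,w_{23}\nonumber\\
&+(x_2+x_3)\wb_{41}w_{12}w_{34}.
\end{align}
Equation~(\ref{cons}) implies $x_2w_{21}+x_3w_{34}=xw_{41}$, so the fraction equals $x_3w_{34}\wb_{41}-x_2\wb_{21}w_{41}$. The right-hand side then reduces to $-w_{41}\sum_ix_iw_{i3}\wb_{i1}=w_{41}$. The case $--$ follows from the conjugate identity, and in $-+$ the terms combine directly in pairs.

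For $+-$, use $\Pi+1=-x_4w_{43}\wb_{42}$ and $x=x_1+x_2=-x_3-x_4$. The terms of $RY_{+-}/4y^2$ that contain $1/x$ then collect into
\be
\frac{x_2x_3}{x}\Big[\frac\Pi{s_{12}}-\frac{\Pi+1}{s_{34}}+\frac12\sum_j\frac1{P_{z_j}^2}\Big].
\ee
The spurious pole cancels because $s_{34}-s_{12}=x$. Altogether,
\begin{align}
\frac{Y_{++}}{4y^2}&=\frac{x_1w_{41}}D,\qquad\frac{Y_{--}}{4y^2}=\frac{x_4\wb_{14}}{\bar D},\nonumber\\
\frac{Y_{-+}}{4y^2}&=\frac{x_2^2w_{12}^2w_{42}}D+\frac{x_3^2\wb_{34}^2\wb_{13}}{\bar D},\label{Yhel}\\
\frac{Y_{+-}}{4y^2}&=\frac{x_2^2\wb_{24}^2\wb_{12}}{\bar D}-\frac{x_3^2w_{13}^2w_{34}}D+\frac{x_2x_3(\Pi+\theta)}{R\,s_{12}s_{34}},\nonumber
\end{align}
where $\theta=\frac12\sum_j(1-z_j)s_{12}/P_{z_j}^2$ lies between 0 and 1. The remaining top helicities follow by parity.

Equations (\ref{color}), (\ref{Ahel}) and (\ref{Yhel}) determine the leading-power $\rho$ at every point of the $gg$ channel. As an example, let $t$, $\bar t$ and the pair be emitted at zero rapidity and $120^\circ$ apart. In units $p_T=1$ one has $x_1=x_4=-x_2=-x_3=3$, $w_2=0$, $w_3=1$ and $w_{1,4}=e^{\pm i\pi/6}/\sqrt3$. The four helicity configurations sum to $4y^2/3$ for $|A|^2$ and to $52y^4/27$ for $|Y|^2$. At leading color this gives $\rho^2=\frac{13}9\,y^2/(F^2p_T^2)$, well below the bound (\ref{rhoqq}).

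The isolated $gg$ rate is enhanced by $\ln(p_T^2/m^2)$ when one top quark follows a beam. In this region $A$ and $Y$ factorize, with the same $g\to t\bar t$ splitting function, onto $gt\to t(hh)$ or its charge conjugate. Let $\hat s,\hat t,\hat u$ be the invariants of that process, with $\hat t$ the momentum transfer between the two top quarks.

We cross Eq.~(\ref{trace}) at $m=0$ and sum over the gluon polarizations, for which $\sum(\epsilon\cdot p_t)^2=\hat s\hat u/\hat t$. The coefficient of $f^2$ becomes $4\hat s|\hat u|$, and that of $g^2$ becomes $4(\hat s^2+\hat u^2)/|\hat t|$. Since $p_T^2=\hat t\hat u/\hat s$,
\be
\rho^2=\frac{4y^2}{F^2p_T^2}\Big(1+\frac{\hat u^2}{\hat s^2}\Big)\le\frac{8y^2}{F^2p_T^2}.\label{rhogg}
\ee
The limit $w_{12}\to0$ of Eqs.~(\ref{Ahel}) and (\ref{Yhel}), with $(\hat s,\hat t,\hat u)=(x_4,x_3,x)$, gives the same ratio. This checks the relative normalization of the helicity amplitudes.

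{\bf [Limit of the response]} At fixed angles $\sum|A|^2$ never vanishes. For $q\bar q$ this follows from Eq.~(\ref{Aqq}). For $gg$ it follows from $A_{++}\ne0$, because the sum (\ref{color}) is at least $\frac79(|{\cal M}_{23}|^2+|{\cal M}_{32}|^2)$. Since $A\sim y/E$ and $Y\sim y^2/E^2$, both channels have $\rho=O(y/FE)$.

The interference is smaller than this suggests. Spin sums are invariant under the chiral rotation $(m,y)\to(-m,-y)$. The interference is proportional to $y^3$, so it is odd in $m$, and $\rho\cos\alpha=O(my/FE^2)$. Equation~(\ref{rr}) then gives
\be
r=2-O(E^{-2})\label{main}
\ee
for any fixed-angle acceptance, in both channels.

In the same limit $\sum|A|^2$ equals the squared $t\bar th$ amplitude, up to relative corrections of order $M^2/E^2$. The Higgs-pair phase space contributes $\frac12\frac{dm_{hh}^2}{2\pi}\frac\beta{8\pi}$. The ratio ${\cal R}=\sigma(t\bar thh)/\sigma(t\bar th)$, with the same cuts on the pair and on the single Higgs boson, therefore obeys
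\be
\frac{d{\cal R}}{d\tau}=\frac{m_h^2\,\beta}{32\pi^2v^2}\Big[\Big(\frac{3\kappa_\lambda}{\tau-1}+c\Big)^2+O(E^{-2})\Big],\label{ratio}
\ee
where $c=c_t/\kappa_t$. The parton densities and $\alpha_s$ cancel, and $\kappa_t$ enters only through $c$.

The integrals $I_k=\int_4^\tau\beta\,(\tau'-1)^{-k}d\tau'$ are elementary. With $a=\arctan(\beta/\sqrt3)$ and $b={\rm artanh}\,\beta$,
\begin{gather}
I_0=\tau\beta-4b,\qquad I_1=2b-2\sqrt3\,a,\nonumber\\
I_2=\frac{4a}{\sqrt3}-\frac{4\beta}{3+\beta^2}.
\end{gather}
For $c=0$ and $\tau\to\infty$, Eq.~(\ref{ratio}) integrates to the SM splitting probability $0.15\%$, close to the value of about $0.14\%$ in~\cite{CHT}. For $M=350$ GeV we have $(I_0,I_1,I_2)=(2.019,\,0.404,\,0.0846)$, and at leading power
\be
{\cal R}=6.2\times10^{-4}\,(\kappa_\lambda^2+3.18\,\kappa_\lambda c+2.65\,c^2).\label{Rnum}
\ee

Finally, we average Eqs.~(\ref{rhoqq}) and (\ref{rhogg}) over this mass window. At the SM point they give $\rho^2\le8m^2I_0/(9I_2p_T^2)$, that is,
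\be
\rho\le\frac{0.80\ {\rm TeV}}{p_T^{\rm min}},\qquad r\ge\frac2{1+0.80\ {\rm TeV}/p_T^{\rm min}},\label{num}
\ee
for $p_T^{\rm min}>0.8$ TeV. Table~\ref{tab:res} compares these values with the inclusive ones.

\begin{table}[t]
\caption{Response at the SM point. The first row follows from Eq.~(\ref{incl}). The others are leading-power bounds for $m_{hh}<350$ GeV, which apply to the $q\bar q$ channel and to the logarithmically enhanced part of the $gg$ channel. The last two columns are explained in the next section.}
\label{tab:res}
\begin{tabular}{ccccc}
\hline\hline
Selection&$\rho$&$r$&$|2-r|/r$&$\zeta$\\ \hline
Inclusive, 100 TeV&3.1&0.25&7&0.17\\
$p_T>1$ TeV&$\le0.8$&$\ge1.11$&$\le0.8$&$\ge0.36$\\
$p_T>2$ TeV&$\le0.4$&$\ge1.42$&$\le0.4$&$\ge0.84$\\
$p_T>4$ TeV&$\le0.2$&$\ge1.66$&$\le0.2$&$\ge0.96$\\
$p_T\to\infty$&0&2&0&1\\
\hline\hline
\end{tabular}
\end{table}

\section{Discussions}

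The selection (\ref{cuts}) raises the response of the $t\bar thh$ channel from $0.2$--$0.3$~\cite{LZ,LLL} to an asymptotic value of 2. Within the scope of Table~\ref{tab:res}, it exceeds 1.1 at $p_T=1$ TeV. A 10\% error on the rate then gives at most a 9\% error on $\lambda$, instead of 40\%.

The dependence on the top Yukawa coupling is reduced as well. For $c_t=0$ the ratio ${\cal R}$ is homogeneous of degree two in $(\kappa_\lambda,\kappa_t)$. A relative shift of $\kappa_t$ therefore mimics a relative shift of $\lambda$ that is $(2-r)/r$ times as large. This factor is 7 for the inclusive ratio. By Eq.~(\ref{rbound}) its magnitude is at most $\rho$ here.

One application is to disentangle the tri-Higgs and contact couplings. The spectrum (\ref{ratio}) is linear in $\kappa_\lambda^2$, $\kappa_\lambda c$ and $c^2$, with shapes $\beta(\tau-1)^{-k}$ for $k=2,1,0$. For any three disjoint mass bins, the determinant of the resulting linear system is an integral of a Vandermonde determinant of fixed sign, so it is nonzero. The spectrum thus fixes $(\kappa_\lambda,c)$ up to a common sign. With $\kappa_t$ taken from $t\bar th$, the linear terms of the inclusive rate fix that sign, except on the line where they cancel.

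Another application is to simplify the measurement. Let $N_\lambda$ be the number of selected events from the term $\|FA\|^2$, at the SM point. The density of observed events has the form $\nu=\nu_B+\|\kappa_\lambda FA+Y\|^2$, where $\nu_B\ge0$ is the background and the norm now sums over everything unobserved. The Cauchy--Schwarz inequality gives $(\partial\nu/\partial\kappa_\lambda)^2\le4\|FA\|^2\nu$. No analysis of the sample can therefore have a Fisher information $\int(\partial\nu/\partial\kappa_\lambda)^2/\nu$ above $4N_\lambda$.

Simply counting $S$ signal events over a known background $B$ yields the information $4N_\lambda\zeta/(1+B/S)$, where
\begin{align}
\zeta&=\frac{(1+\rho\cos\alpha)^2}{1+2\rho\cos\alpha+\rho^2}\nonumber\\
&=1-\rho^2+\frac{\rho^2(\rho+\cos\alpha)^2}{1+2\rho\cos\alpha+\rho^2}\ge1-\rho^2 .
\end{align}
Up to the background factor, counting collimated pairs thus becomes an optimal measurement. Inclusive counting retains only 17\% of its ceiling.

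The price is a small rate, so the selection is meant for a 100 TeV collider. There the $t\bar th$ cross section is of order 1 pb for $p_T>500$ GeV~\cite{Mangano}. Suppose $N_h$ isolated $t\bar th$ events are produced above 1 TeV, and $hh\to b\bar bb\bar b$ (branching ratio 0.34) is selected with efficiency $\varepsilon$. Equation~(\ref{Rnum}) gives $N_\lambda\simeq210\,\varepsilon N_h/10^6$. If $\rho\le0.8$ holds for the full sample, the statistical error is
\be
\delta\kappa_\lambda\lesssim5.7\%\,\Big[\frac{10^6\,(1+B/S)}{\varepsilon N_h}\Big]^{1/2}.
\ee
For comparison, the $14.3\sigma$ of~\cite{LLL} with $r=0.25$ corresponds to a rate-only error of 28\%. The collimated sample alone would match this if $\varepsilon N_h/(1+B/S)\gtrsim4\times10^4$. We have not determined $\varepsilon$, $N_h$ or $B$, which requires a simulation. We have therefore not shown that the statistical reach of~\cite{LZ,LLL,BKS} is exceeded, nor do we claim to compete with $gg\to hh$.

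The calculation has three further limits. First, Eq.~(\ref{num}) neglects corrections in $M/p_T$ and $m/p_T$, which may matter at 1 TeV. Second, it is not claimed as a bound on the non-logarithmic part of the $gg$ channel. That part obeys Eq.~(\ref{main}) at fixed angles, but its hadronic value of $\rho$ requires integrating Eq.~(\ref{Yhel}) numerically. Third, we work at tree level. The form (\ref{split}) survives QCD corrections, since the tri-Higgs and contact terms couple to the same color-singlet operator $\bar tt$. However, we have not computed these corrections to $\rho$, and electroweak corrections to the $h^*hh$ vertex do not cancel in ${\cal R}$.

We conclude that the weak dependence of $t\bar thh$ production on $\lambda$ is a property of the inclusive sample. For collimated and isolated Higgs pairs the Yukawa diagrams decouple, and the channel measures $\lambda^2$ in units of the $t\bar th$ rate.

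\end{document}
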